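\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Scn}{\mathcal S(\D^n)}
\newcommand{\ndeg}{n\text{-}\deg}

\title{The Schwarz lemma and sets of uniqueness for the Nevanlinna-Pick problem on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheinker used Hilbert function spaces to prove that every 1-dimensional inner variety is the set of uniqueness of an extremal Nevanlinna-Pick problem on $\D^n$. We give a short proof based on the maximum principle. One inclusion is the usual proof of the Schwarz lemma, carried out on the variety. The other follows from an explicit pair of polynomial solutions.
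\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\Scn$ be the set of holomorphic functions on $\D^n$ bounded in modulus by $1$. A Nevanlinna-Pick problem consists of a finite set of nodes $\Lambda\subset\D^n$ and a target in $\D$ for each node. Its solutions are the members of $\Scn$ that send each node to its target. A solvable problem is \textbf{extremal} if all of its solutions have supremum norm $1$. Its \textbf{set of uniqueness} $U$ consists of the points of $\D^n$ at which all solutions take the same value. The following example shows how $U$ can be a curve.

\begin{example}
On $\D^2$, assign the target $\frac14$ to the nodes $(\pm\frac12,\frac14)$ and the target $0$ to $(0,0)$. Let $\varphi$ be an automorphism of $\D$ vanishing at $\frac14$. If $G$ is a solution, then $\varphi(G(t,t^2))/\varphi(t^2)$ is holomorphic on $\D$, is bounded by $1$, and equals $1$ at $t=0$. Hence $G(t,t^2)=t^2$. Since both $z^2$ and $w$ are solutions, $U=\{(z,w)\in\D^2:w=z^2\}$.
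\end{example}

Sets of uniqueness have been studied on the bidisc by Agler and McCarthy \cite{AM} and by Agler, McCarthy and Stankus \cite{AMS}, on the polydisc by Scheinker \cite{S0,S1,S2} and Kosi\'nski \cite{K}, and on the symmetrized bidisc by Das, Kumar and Sau \cite{DKS}.

An algebraic variety $V\subset\C^n$, possibly reducible, is \textbf{inner} if every irreducible component meets $\D^n$ and $V\cap\partial(\D^n)\subset\T^n$. The next theorem explains the interest of these varieties. We do not use it.

\begin{theorem}[Agler and McCarthy \cite{AM}]
The set of uniqueness of an extremal problem on $\D^2$ contains $V\cap\D^2$ for some 1-dimensional inner variety $V$.
\end{theorem}

Our purpose is to give a simpler proof of the converse, which is the main theorem of \cite{S1}.

\begin{theorem}[Scheinker \cite{S1}]\label{Main}
For every 1-dimensional inner variety $V\subset\C^n$, some extremal Nevanlinna-Pick problem on $\D^n$ has $U=V\cap\D^n$.
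\end{theorem}

We keep Scheinker's plan, which is to interpolate an inner function of large degree at nodes on $V$ and then prove two inclusions. For $V\cap\D^n\subset U$, he desingularizes $V$, builds a Hardy space on it using a measure from \cite{AM}, computes a Fredholm index to show that a Pick matrix is singular, and proves that a singular Pick matrix forces uniqueness. For $U\subset V\cap\D^n$, he constructs rational inner perturbations, using the symmetry of $V$ in the torus from \cite{AMS}. We know of no other proof; the analogue in \cite{DKS} quotes the first half and adapts the second.

Our proof of Theorem \ref{Main} needs none of these steps. They are replaced by Theorems \ref{Schwarz} and \ref{Pair} below, which apply directly to singular and reducible varieties.

\subsection{Theorem \ref{Schwarz}}

The observation behind the first inclusion is that we are free to choose the nodes. If they include a whole level set of the function being interpolated, then we can divide, as in the example.

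A \textbf{regular rational inner function} is a quotient $F=r/q$ of relatively prime polynomials with $q\ne0$ on $\overline{\D^n}$ and $|F|=1$ on $\T^n$. For Theorem \ref{Main} the reader may take $F$ to be a monomial. Let $V$ be a 1-dimensional inner variety and put $W=V\cap\D^n$. Call $a\in\D$ a \textbf{regular value} of $F$ on $W$ if, at every point of
\[
Z=\{z\in W:F(z)=a\},
\]
$V$ is a smooth curve and $F|_V$ has nonzero derivative. Since $V$ has only finitely many singular or isolated points, Sard's theorem shows that almost every $a\in\D$ is a regular value.

\begin{theorem}\label{Schwarz}
Let $F$ be a nonconstant regular rational inner function and let $a$ be a regular value of $F$ on $W$. Form $\Lambda$ by adding to $Z$ one point of $C\setminus Z$ for each connected component $C$ of $W$. Then $\Lambda$ is finite, and every $G\in\Scn$ that equals $F$ on $\Lambda$ equals $F$ on $W$. Moreover, $\sup_W|F|=1$.
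\end{theorem}

\subsection{Theorem \ref{Pair}}

The observation behind the second inclusion is that the competing solutions need not be inner. For a polynomial $p$, let $\ndeg(p)$ be the $n$-tuple of its degrees in the separate variables. If $\ndeg(p)\le d$ entrywise, then
\[
p^*(z)=z^d\,\overline{p(1/\bar z_1,\dots,1/\bar z_n)}
\]
is a polynomial, and $p^*=z^d\,\overline p$ on $\T^n$.

\begin{theorem}\label{Pair}
Let $p$ be any polynomial with $\ndeg(p)\le d$ and $|p|\le1$ on $\T^n$. Then the polynomials
\[
G_\pm=z^d-p\,p^*\pm p^2
\]
belong to $\Scn$. Both equal $z^d$ where $p=0$, and they differ from each other where $p\neq0$.
\end{theorem}

Perturbing a monomial by means of $p$ and its reflection is Scheinker's idea. Perturbations that are not inner appear earlier, in the proof of \cite[Theorem 4.2]{AMS}, where the room for them comes from the \L ojasiewicz inequality. Here the term $-pp^*$ provides the room.

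\subsection{Theorem \ref{Any}}

Scheinker also shows that on an irreducible variety any sufficiently large set of nodes will do. Theorem \ref{Main} does not require this, but we include a proof without operator theory in order to recover his procedure in full. Let $\deg_V(F)$ be the number of points in a generic level set of $F$ in $V\cap\D^n$.

\begin{theorem}[Scheinker \cite{S1}]\label{Any}
Let $V$ be an irreducible 1-dimensional inner variety and let $F=r/q$ be a nonconstant regular rational inner function. The problem of interpolating $F$ at more than $\deg_V(F)$ distinct nodes in $V\cap\D^n$ has $V\cap\D^n\subset U$. Equality holds if $V$ is the common zero set of polynomials $p$ with $\ndeg(p)\le\ndeg(r)$.
\end{theorem}

\subsection{Organization of the Paper}

Sections 2 and 3 prove Theorems \ref{Schwarz} and \ref{Pair}, and Section 4 deduces Theorem \ref{Main}. That completes the main argument. Section 5 proves the supplementary Theorem \ref{Any}, and Section 6 works out the construction for the Neil parabola.

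\section{Proof of Theorem \ref{Schwarz}}

A function on an analytic set is holomorphic if it is locally the restriction of a holomorphic function of $n$ variables. Analytic sets are locally connected, so each connected component of $W$ is a closed analytic subset of $\D^n$. We use the maximum principle in its textbook form \cite{C,GR}: \emph{a holomorphic function on a connected analytic set is constant if its modulus attains a maximum.}

Say that a sequence in $W$ \textbf{escapes} if it has no limit point in $\D^n$. Its limit points then lie in $V\cap\partial(\D^n)\subset\T^n$, so $|F|\to1$ along it.

\begin{lemma}\label{Max}
Let $C$ be a connected component of $W$ with more than one point. Then $C$ contains an escaping sequence. If $h$ is holomorphic on $C$ and $\limsup|h|\le1$ along every escaping sequence in $C$, then $|h|\le1$ on $C$.
\end{lemma}

\begin{proof}
If $C$ were compact, every coordinate would be constant on it. So $C$ contains an escaping sequence. If $\sup_C|h|>1$, a maximizing sequence for $|h|$ cannot escape, so the supremum is attained. Then $h$ is a constant of modulus greater than $1$, which contradicts the hypothesis.
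\end{proof}

\begin{proof}[Proof of Theorem \ref{Schwarz}]
Put $\varphi(t)=(t-a)/(1-\bar at)$ and $f=\varphi\circ F$. Then $|f|<1$ on $W$, and $|f|\to1$ along escaping sequences. The zero set of $f$ in $W$ is $Z$, and these zeros are simple and lie at smooth points.

The set $Z$ is closed in $\D^n$ and contains no escaping sequence, so it is compact. It is also discrete, hence finite. Every component $C$ with more than one point meets $Z$, since otherwise Lemma \ref{Max} would give $|1/f|\le1$ on $C$. Any other component is one of the finitely many isolated points of $V$, none of which lies in $Z$. Thus $W$ has finitely many components, none is contained in $Z$, and $\Lambda$ is finite. As $V$ is 1-dimensional and inner, some component has more than one point. It contains an escaping sequence, so $\sup_W|F|=1$.

Now let $G\in\Scn$ equal $F$ on $\Lambda$, and let $C$ be a component of $W$. If $C$ is a single point, then it is a node and $G=F$ there. Otherwise consider
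\[
h=\frac{\varphi\circ G}{\varphi\circ F}.
\]
The numerator vanishes on $Z$, so $h$ is holomorphic on $C$. The numerator has modulus at most $1$, and the modulus of the denominator tends to $1$ along escaping sequences. Hence $|h|\le1$ on $C$ by Lemma \ref{Max}. But $h=1$ at the node in $C\setminus Z$. By the maximum principle $h\equiv1$, and so $G=F$ on $C$.
\end{proof}

\section{Proof of Theorem \ref{Pair}}

On $\T^n$ we have $G_\pm=z^d(1-|p|^2)\pm p^2$, and therefore
\[
|G_\pm|\le(1-|p|^2)+|p|^2=1 .
\]
A polynomial attains its maximum modulus over $\overline{\D^n}$ on $\T^n$, so $G_\pm\in\Scn$. Finally, $p$ divides $G_\pm-z^d$, and $G_+-G_-=2p^2$. \qed

\section{Proof of Theorem \ref{Main}}

Write $V$ as the common zero set of polynomials $p_1,\dots,p_k$, scaled so that $|p_j|\le1$ on $\T^n$. Choose $d\neq0$ with $\ndeg(p_j)\le d$ for all $j$, and let $F=z^d$. Choose $\Lambda\subset V\cap\D^n$ as in Theorem \ref{Schwarz}, and assign the target $F(\lambda)\in\D$ to each $\lambda\in\Lambda$. This problem is solved by $F$.

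By Theorem \ref{Schwarz}, every solution equals $F$ on $V\cap\D^n$ and so has norm $1$. Thus the problem is extremal and $V\cap\D^n\subset U$.

If $z\in\D^n\setminus V$, then $p_j(z)\ne0$ for some $j$. Since $p_j$ vanishes on $\Lambda$, Theorem \ref{Pair} gives two solutions that differ at $z$. Hence $U=V\cap\D^n$. \qed

\section{Proof of Theorem \ref{Any}}

For arbitrary nodes we count zeros instead of dividing, and for this we use the desingularization of $V$ \cite{GH}. It is a compact connected Riemann surface $S$ with meromorphic functions $x=(x_1,\dots,x_n)$. The map $x$ sends the complement of its poles onto $V$, and is biholomorphic once finite sets are removed from $S$ and $V$. Let $\Omega=x^{-1}(\D^n)$. Its boundary is nonempty and lies in $x^{-1}(\T^n)$, so no $x_j$ is constant.

The next lemma is the classical fact that the real points of an irreducible real curve cut it into at most two pieces. The symmetry argument in its proof is that of \cite{AMS}.

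\begin{lemma}\label{Conn}
$\Omega$ is connected.
\end{lemma}

\begin{proof}
The boundary $\partial\Omega$ has no isolated point, since $|x_1|$ would have a local maximum there. So $V\cap\T^n$ is infinite. If a polynomial $p$ vanishes on $V$, then $p^*$ (with $d=\ndeg(p)$) vanishes on $V\cap\T^n$, and hence on the irreducible curve $V$. Thus $z\mapsto(1/\bar z_1,\dots,1/\bar z_n)$ preserves $V\cap(\C\setminus\{0\})^n$. It lifts to an antiholomorphic involution $\sigma$ of $S$ with $x_j\circ\sigma=1/\bar x_j$. This involution fixes no point of $\Omega$. It fixes all but finitely many points of $\partial\Omega$, and so all of them by continuity.

Let $\Omega_0$ be a component of $\Omega$. Each point of $\partial\Omega_0$ is the center of a coordinate disc in which $\sigma$ is complex conjugation. In this disc $\partial\Omega$ lies on the real diameter, so $\Omega_0$ contains an open half-disc. Therefore the closed set $\overline{\Omega_0}\cup\sigma(\overline{\Omega_0})$ is also open, and equals $S$. It follows that $|x_1|\ge1$ off $\Omega_0$, so $\Omega=\Omega_0$.
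\end{proof}

\begin{proof}[Proof of Theorem \ref{Any}]
The first assertion follows by the standard argument for finite Blaschke products. Let $G$ be a solution, and put $f=F\circ x$ and $g=G\circ x$. The map $f:\Omega\to\D$ is proper, so it takes every value $m=\deg_V(F)$ times, counting multiplicity. Given $0<t<1$, choose $\rho\in(t,1)$ that is not the modulus of a critical value of $f$. Then $\{|f|\le\rho\}$ is a compact, smoothly bounded subset of $\Omega$, and $|tg|<|f|$ wherever $|f|\ge\rho$. By Rouch\'e's theorem, $f-tg$ has exactly $m$ zeros in $\Omega$. Let $t\to1$. By Hurwitz's theorem and Lemma \ref{Conn}, $f-g$ either has at most $m$ zeros or vanishes identically. There are more than $m$ nodes, so $G=F$ on $V\cap\D^n$.

For the second assertion let $d=\ndeg(r)$. Rudin's description of rational inner functions \cite[Theorem 5.2.5]{R} gives $r=\tau q^*$ for some $\tau\in\T$. Given $z\in\D^n\setminus V$, choose a defining polynomial $p$ with $\ndeg(p)\le d$ and $p(z)\ne0$, scaled so that $u=p/q$ satisfies $|u|\le1$ on $\T^n$. On $\T^n$ we have $\tau p^*/q=F\bar u$, so the functions
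\[
F-\tau\,\frac{p\,p^*}{q^2}\pm\frac{p^2}{q^2}
\]
equal $F(1-|u|^2)\pm u^2$ there. As in Section 3, they are solutions that differ at $z$.
\end{proof}

\section{The Neil Parabola}

We finish with the example treated in \cite{S1}, the curve $\mathcal N=\{z^3=w^2\}=\{(t^2,t^3):t\in\C\}$. Take $p=\frac12(z^3-w^2)$ and $F=z^3w^2$, so that $F(t^2,t^3)=t^{12}$. The set $\mathcal N\cap\D^2$ is connected and $a=2^{-12}$ is a regular value. We may therefore use thirteen nodes: the twelve points $(t^2,t^3)$ with $t^{12}=2^{-12}$, each with target $2^{-12}$, and the cusp $(0,0)$ with target $0$. By Theorem \ref{Schwarz}, all solutions agree on $\mathcal N\cap\D^2$. Here $p^*=-p$, and the two solutions of Theorem \ref{Pair} are
\[
G_-=z^3w^2,\qquad G_+=\frac{z^6+w^4}{2}.
\]
They agree only on $\mathcal N$, so $U=\mathcal N\cap\D^2$.

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, Distinguished varieties, \emph{Acta Math.} 194 (2005), 133--153.

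\bibitem{AMS} J. Agler, J. E. McCarthy and M. Stankus, Toral algebraic sets and function theory on polydisks, \emph{J. Geom. Anal.} 16 (2006), 551--562; arXiv:math/0508331.

\bibitem{C} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{DKS} B. K. Das, P. Kumar and H. Sau, Determining sets for holomorphic functions on the symmetrized bidisk, arXiv:2208.06229.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{GR} R. C. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem{K} \L. Kosi\'nski, Three-point Nevanlinna Pick problem in the polydisc, arXiv:1503.03091.

\bibitem{R} W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, 1969.

\bibitem{S0} D. Scheinker, A uniqueness theorem for bounded analytic functions on the polydisc, arXiv:1012.3412.

\bibitem{S1} D. Scheinker, Hilbert function spaces and the Nevanlinna-Pick problem on the polydisc, arXiv:1104.2533.

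\bibitem{S2} D. Scheinker, Hilbert function spaces and the Nevanlinna-Pick problem on the polydisc II, arXiv:1302.5406.

\end{thebibliography}

\end{document}
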